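# A short proof of the log-concavity of the generalized Marcum $Q$-function with respect to its order

Claude

*Autonomous unpublished manuscript*

*Abstract*—Sun, Baricz and Zhou showed that the generalized Marcum $Q$-function and some of its deformations are log-concave in the order. In this paper, all five parts of their theorem are derived from one elementary lemma on series of gamma densities. The proof needs no theorem on total positivity, no Prékopa theorem, no inequality for Bessel functions and no chi-square distribution with zero degrees of freedom. By a separate argument, we also show that the generalized Marcum $Q$-function is strictly log-concave in the order on the whole of $(0,\infty)$, as conjectured by Sun and Baricz.

## I. INTRODUCTION

Detection probabilities in radar [1] and error probabilities over fading channels [2] are often expressed through the generalized Marcum $Q$-function

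$$Q_\nu(a,b)=\frac{1}{a^{\nu-1}}\int_b^\infty t^\nu e^{-\frac{t^2+a^2}{2}}I_{\nu-1}(at)\,dt. \tag{1}$$

Here $\nu>0$, $a,b\ge0$, and $I_\nu$ is the modified Bessel function of the first kind. Values at $a=0$ or $\nu=0$ are understood as limits. The integral has a closed form when $\nu$ is an odd multiple of $1/2$, so log-concavity in $\nu$ yields closed-form bounds at the other orders.

Sun and Baricz [3] conjectured that $\nu\mapsto Q_\nu(a,b)$ is strictly log-concave on $(0,\infty)$ for $b>0$. The main theorem of Sun, Baricz and Zhou [4, Theorem 3] gives log-concavity on $[1,\infty)$, together with four related assertions. Its proof rests on Karlin's composition theorem for totally positive convolution families [5, p. 130]. To check the hypotheses of that theorem, it uses earlier log-concavity results for the non-central chi-square distribution and for Bessel functions, Prékopa's theorem, and Siegel's distribution with zero degrees of freedom [6].

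Yu [7] pointed out that Finner and Roters [8] had already proved the log-concavity of $1-Q_\nu(a,b)$ for $\nu>0$ and of $Q_\nu(a,b)$ for $\nu\ge1/2$. He listed the range $0<\nu\le1/2$ as open. Finner and Roters extend the total positivity method of Das Gupta and Sarkar [9] through a generalized reproductive property, and they too rely on Siegel's distribution. (This account of [8] follows its abstract and the summary in [7].) For $a=0$, analytic proofs are due to Alzer [10] and to Alzer and Baricz [11].

Our proof starts from the observation that the density, the distribution function and the difference $Q_\nu(a,b)-Q_\nu(0,b)$ are all series of gamma densities with log-concave coefficients. A single lemma on such series then replaces all the tools above. The techniques in the individual steps are classical and are credited in Remark 1.

Section II derives the series. Section III proves the theorem of [4]. Section IV, which is not needed for that proof, settles the conjecture of [3], and Section V concludes the paper.

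We call a positive sequence $(c_k)_{k\ge0}$ log-concave if $c_{k-1}/c_k$ is non-decreasing in $k\ge1$. Recall that a positive continuous function $F$ on an interval is log-concave if

$$F(\nu)F(\nu+2h)\le F(\nu+h)^2 \tag{2}$$

whenever $h>0$ and the three points lie in that interval.

## II. PROBABILISTIC INTERPRETATION AND GAMMA SERIES

Since $Q_\nu(a,0)=1$, we assume that $b>0$. Put $x=b^2/2$ and $\lambda=a^2/2$. The gamma probability density function (pdf) of shape $\alpha>0$ is

$$\gamma_\alpha(u)=\frac{u^{\alpha-1}e^{-u}}{\Gamma(\alpha)},\qquad u>0,$$

with $\gamma_\alpha(u)=0$ for $u\le0$. For a bounded non-negative sequence $c$, define

$$S_\nu[c](u)=\sum_{k\ge0}c_k\gamma_{\nu+k}(u).$$

The beta integral gives $\gamma_\alpha*\gamma_h=\gamma_{\alpha+h}$, and hence

$$S_{\nu+h}[c]=S_\nu[c]*\gamma_h,\qquad h>0. \tag{3}$$

Let $w_k=e^{-\lambda}\lambda^k/k!$ be the Poisson weights, and put $W_k=w_0+\dots+w_k$ and $V_k=1-W_k$. Inserting the power series of $I_{\nu-1}$ in (1) and setting $u=t^2/2$, we get the usual Poisson mixture

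$$Q_\nu(a,b)=\int_x^\infty f_\nu(u)\,du,\qquad f_\nu=S_\nu[w]. \tag{4}$$

If $X$ and $Y$ are independent with pdfs $f_\nu$ and $\gamma_h$, then $X+Y$ has pdf $f_{\nu+h}$ by (3). Therefore

$$Q_{\nu+h}(a,b)-Q_\nu(a,b)=P(X\le x<X+Y)=\int_0^x f_\nu(u)P(Y>x-u)\,du. \tag{5}$$

Repeated integration by parts gives $\int_0^x\gamma_\alpha(u)\,du=\sum_{k\ge0}\gamma_{\alpha+1+k}(x)$. Applying this to each term of $f_\nu$, we obtain

$$1-Q_\nu(a,b)=S_{\nu+1}[W](x). \tag{6}$$

For $a=0$ every $W_k$ equals $1$, so subtraction gives

$$Q_\nu(a,b)-Q_\nu(0,b)=S_{\nu+1}[V](x). \tag{7}$$

Both series are continuous in $\nu\ge0$, because $\gamma_{\nu+1+k}(x)\le\gamma_{\nu+1}(x)x^k/k!$.

For $\lambda>0$, the sequences $w$, $W$ and $V$ are log-concave. Indeed,

$$\frac{w_{k-1}}{w_k}=\frac k\lambda,\qquad \frac{W_{k-1}}{W_k}=1-\frac{w_k}{W_k},\qquad \frac{V_{k-1}}{V_k}=1+\frac{w_k}{V_k},$$

and the sums

$$\frac{W_k}{w_k}=\sum_{j=0}^k\frac{k(k-1)\cdots(k-j+1)}{\lambda^j},\qquad \frac{V_k}{w_k}=\sum_{j\ge1}\frac{\lambda^j}{(k+1)\cdots(k+j)}$$

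are respectively increasing and decreasing in $k$.

## III. THE LOG-CONCAVITY OF $Q_\nu(a,b)$ WITH RESPECT TO $\nu$

### A. A lemma on gamma series

**Lemma 1.** *Let $c$ be a bounded, positive, log-concave sequence, and write $S_\nu=S_\nu[c]$. If $\nu\ge1$ and $h>0$, then $u\mapsto S_{\nu+h}(u)/S_\nu(u)$ is non-decreasing on $(0,\infty)$.*

*Proof:* Put $r_0=0$ and $r_k=c_{k-1}/c_k$ for $k\ge1$, so that $(r_k)$ is non-decreasing. On $(0,\infty)$ we have $\gamma_\alpha+\gamma_\alpha'=\gamma_{\alpha-1}$ for $\alpha\ge1$, where $\gamma_0=0$. Hence

$$\frac{S_\nu}{S_\nu+S_\nu'}=\sum_{k\ge0}r_k\pi_k,\qquad \pi_k=\frac{c_k\gamma_{\nu-1+k}}{\sum_{j\ge0}c_j\gamma_{\nu-1+j}}.$$

This is a quotient of two everywhere convergent power series in $u$. Its derivative is

$$\frac1u\sum_{j<k}(k-j)(r_k-r_j)\pi_j\pi_k\ge0.$$

Thus $S_\nu'/S_\nu$ is non-increasing. For each $t>0$, the ratio $S_\nu(u-t)/S_\nu(u)$, which vanishes for $u\le t$, is therefore non-decreasing in $u$. Multiply it by $\gamma_h(t)$, integrate over $t>0$ and use (3). ∎

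### B. The main theorem

The following is [4, Theorem 3], with the interval in part (e) enlarged from $[1,\infty)$ to $[0,\infty)$.

**Theorem 1.** *Each of the following functions of $\nu$ is log-concave on the stated interval:*

(a) *$Q_\nu(0,b)$ on $(0,\infty)$, for $b\ge0$;*

(b) *$Q_\nu(a,b)$ on $[1,\infty)$, for $a,b\ge0$;*

(c) *$Q_\nu(a,b)-Q_\nu(0,b)$ on $(0,\infty)$, for $a,b>0$;*

(d) *$1-Q_\nu(0,b)$ on $[0,\infty)$, for $b>0$;*

(e) *$1-Q_\nu(a,b)$ on $[0,\infty)$, for $a\ge0$ and $b>0$.*

*Proof:* The case $b=0$ is trivial. For $b>0$ all five functions are positive and continuous, so it suffices to check (2).

(c), (d) & (e) By (6) and (7), each function has the form $S_\mu(x)$ with $\mu=\nu+1\ge1$ and coefficients as in Lemma 1. Let $\rho=S_{\mu+h}(x)/S_\mu(x)$. The lemma gives $S_{\mu+h}\le\rho S_\mu$ on $(0,x]$. Convolving with $\gamma_h$, we get $S_{\mu+2h}(x)\le\rho S_{\mu+h}(x)$, which is (2).

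(a) & (b) The ratio $f_{\nu+h}/f_\nu$ is non-decreasing. For $a=0$ and any $\nu>0$ it is a positive multiple of $u^h$, while for $a>0$ and $\nu\ge1$ Lemma 1 applies. Let $\rho$ be its value at $x$, and write $Q_\nu=Q_\nu(a,b)$. Then $f_{\nu+h}\ge\rho f_\nu$ on $[x,\infty)$ and $f_{\nu+h}\le\rho f_\nu$ on $(0,x]$. By (4) and (5), respectively,

$$\rho Q_\nu\le Q_{\nu+h},\qquad Q_{\nu+2h}-Q_{\nu+h}\le\rho\,(Q_{\nu+h}-Q_\nu).$$

All four sides are non-negative. Multiplying the inequalities and cancelling $\rho$ gives $Q_\nu Q_{\nu+2h}\le Q_{\nu+h}^2$. ∎

*Remark 1:* The differentiation in Lemma 1 is the rule of Biernacki and Krzyż [12] for quotients of power series. For $\nu=1$, the passage from log-concave coefficients to a log-concave sum is known from shock models [13]. The last step of the lemma is a standard fact about the likelihood ratio order (see [14]). The idea that a monotone ratio and a convolution identity together give log-concavity in the parameter appears in [9, Theorem 1], and it also underlies [4] and [8]. The saving here comes from applying it directly to the series (6) and (7), and from (5), which makes it unnecessary to know that $Q_\nu$ is log-concave in $x$.

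*Remark 2:* Kalmykov and Karp [15] studied the same series through the Taylor coefficients of their Turán determinants. They proved log-concavity in the order when $(k!\,c_k)$ is log-concave, and an inequality with an integer step when only $(c_k)$ is log-concave. The first hypothesis already fails for the constant sequence needed in part (d).

## IV. THE LOG-CONCAVITY OF $Q_\nu(a,b)$ FOR SMALL ORDERS

For $a>0$, the above proof of part (b) cannot reach all positive orders. As $\nu\downarrow0$, the ratio $f_{2\nu}(u)/f_\nu(u)$ tends to $3/2$ at $u=\nu/\lambda$ and to $1$ at $u=1$, so the required monotonicity fails. We expand in powers of $\lambda$ instead, in the spirit of [15].

Fix $0<\delta<1$. For $p>\delta-1$ and $|t|<s$, let

$$K_p(s,t)=(s^2-t^2)^p\left[\frac1{\Gamma(p+1)^2}-\frac{\cosh(\delta L)}{\Gamma(p+1+\delta)\Gamma(p+1-\delta)}\right],\qquad L=\log\frac{s+t}{s-t}. \tag{8}$$

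With $m_\alpha(u)=u^{\alpha-1}/\Gamma(\alpha)$ and $M_{\alpha,\beta}(s,t)=m_\alpha(s+t)m_\beta(s-t)$, this reads

$$K_p=M_{p+1,p+1}-\tfrac12M_{p+1+\delta,\,p+1-\delta}-\tfrac12M_{p+1-\delta,\,p+1+\delta}. \tag{9}$$

**Lemma 2.** *If $n$ is an integer with $0\le n<p+1$, and $0<d<s$, then*

$$\int_0^d\partial_s^nK_p(s,t)\,dt\ge0.$$

*The inequality is strict for $n=0$.*

Lemma 2 is proved in the Appendix.

**Theorem 2.** *For $a\ge0$ and $b>0$, the function $\nu\mapsto Q_\nu(a,b)$ is strictly log-concave on $(0,\infty)$.*

*Proof:* Since $m_{\alpha+1}'=m_\alpha$, Leibniz's rule gives

$$\partial_s^nM_{\alpha+n,\beta+n}=\sum_{k=0}^n\binom nkM_{\alpha+k,\beta+n-k},\qquad \alpha,\beta>0.$$

Multiplying two of the series in (4), we therefore have

$$f_\alpha(s+t)f_\beta(s-t)=e^{-2\lambda-2s}\sum_{n\ge0}\frac{\lambda^n}{n!}\,\partial_s^nM_{\alpha+n,\beta+n}(s,t).$$

The integral of the left side over the region $|t|<s-x$ is $\frac12Q_\alpha Q_\beta$. The right side has non-negative terms and may be integrated term by term. For $0<\delta<\min\{\nu,1\}$, formula (9) and the evenness of $K_p$ in $t$ now give

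$$Q_\nu^2-Q_{\nu-\delta}Q_{\nu+\delta}=4e^{-2\lambda}\sum_{n\ge0}\frac{\lambda^n}{n!}\int_x^\infty e^{-2s}\int_0^{s-x}\partial_s^nK_{\nu+n-1}(s,t)\,dt\,ds.$$

This is positive by Lemma 2. Hence the continuous function $\log Q_\nu$ is locally strictly midpoint concave, and so it is strictly concave on $(0,\infty)$. ∎

*Remark 3:* The bounds (52), (55) and (56) of [4] are stated there for $\nu\ge1.5$, $\nu\ge1$ and $\nu\ge2.5$, respectively. They use only log-concavity in the order, so by Theorem 2 they hold for $\nu\ge0.5$, $\nu>0$ and $\nu\ge1.5$.

## V. CONCLUSION

The five log-concavity assertions of Sun, Baricz and Zhou follow from one monotone ratio property of gamma series with log-concave coefficients. That property fails for the non-central density at small orders. An expansion in the non-centrality parameter covers these orders as well, and proves the conjecture of Sun and Baricz in its strict form.

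## APPENDIX
### PROOF OF LEMMA 2

Let $D=(2s)^{-1}\partial_s$, and put

$$H_j=D^jK_p,\qquad \Delta_j(s,d)=\int_0^dH_j(s,t)\,dt.$$

Then $\Delta_{j+1}=D\Delta_j$. Since $\partial_s(s^iD^j)=is^{i-1}D^j+2s^{i+1}D^{j+1}$, the operator $\partial_s^n$ is a combination of $D^0,\dots,D^n$ with non-negative coefficients. It thus suffices to show that $\Delta_0>0$, and that $\Delta_j\ge0$ implies $\Delta_{j+1}\ge0$ for each integer $j$ with $0\le j<p$.

*1) The initial case:* The beta integral gives $\int_{-s}^sM_{\alpha,\beta}\,dt=m_{\alpha+\beta}(2s)$. By (9) and evenness, $\int_0^sK_p\,dt=0$. The bracket in (8) is strictly decreasing in $t\in(0,s)$, so $K_p$ is first positive and then negative. Hence $\Delta_0(s,d)>0$ for $0<d<s$.

*2) The shape of $H_j$:* Let $0\le j<p$ and $y=s^2-t^2$. The function $H_j$ is homogeneous of degree $2(p-j)$ in $(s,t)$, so we may write

$$H_j(s,t)=y^{p-j}G_j(t/s). \tag{10}$$

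We claim that $G_j$ is non-increasing on $(0,1)$.

In this step only, take $y>0$ and $t>0$ as the independent variables. Then $D=\partial_y$, $L=2\operatorname{arsinh}(t/\sqrt y)$ and $\partial_tL=2/s$. Take the difference of Euler's integral

$$\int_0^\infty\frac{\theta\,r^{\delta-1}}{r+\theta}\,dr=\frac{\pi\theta^\delta}{\sin\pi\delta}$$

at $\theta=e^L$ and $\theta=e^{-L}$. Since $2\sinh L=4st/y$ and $2\cosh L=2+4t^2/y$, the result is

$$\frac{\sinh(\delta L)}{s}=\frac{2t\sin\pi\delta}{\pi}\int_0^\infty\frac{r^\delta\,dr}{(1+r)^2y+4rt^2}.$$

By (8), there is therefore a constant $C=C(p,\delta)>0$ such that

$$\partial_tK_p=-Ct\int_0^\infty\frac{r^\delta}{(1+r)^2}\,\frac{y^p}{y+\tau}\,dr,\qquad \tau=\frac{4rt^2}{(1+r)^2}. \tag{11}$$

Next, integrating the $z$-derivative of $\big((y-z)/(z+\tau)\big)^p$ over $(0,y)$ gives

$$\frac{y^p}{y+\tau}=p\tau^p\int_0^y\frac{(y-z)^{p-1}}{(z+\tau)^{p+1}}\,dz.$$

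As $j<p$, it follows that

$$\partial_y^j\frac{y^p}{y+\tau}=p(p-1)\cdots(p-j)\,\tau^p\int_0^y\frac{(y-z)^{p-1-j}}{(z+\tau)^{p+1}}\,dz>0.$$

Each $y$-derivative of $y^p/(y+\tau)$ is bounded uniformly in $\tau>0$, locally in $y$, and $r^\delta/(1+r)^2$ is integrable. We may thus differentiate (11) $j$ times under the integral sign, which yields $\partial_tH_j\le0$ at fixed $y$. At fixed $y$, the ratio $t/s=t/\sqrt{y+t^2}$ increases from $0$ to $1$, so (10) proves the claim.

*3) The induction step:* Return to the variables $(s,t)$, and suppose that $\Delta_j\ge0$ with $j<p$. Then

$$\Delta_j(s,d)\ge d\,H_j(s,d). \tag{12}$$

This is clear if $H_j(s,d)\le0$. If $H_j(s,d)>0$, then both factors in (10) are positive and non-increasing in $t\in(0,d]$, which again gives (12).

Finally, $\Delta_j$ is homogeneous of degree $2(p-j)+1$ in $(s,d)$. Euler's identity for homogeneous functions and (12) give

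$$2s^2\Delta_{j+1}=s\,\partial_s\Delta_j=2(p-j)\Delta_j+\big[\Delta_j-d\,H_j(s,d)\big]\ge0.$$

This completes the induction. ∎
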